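\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{vdc}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hm}{\widehat\mu}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\cM}{\mathcal M}
\newcommand{\bp}{\mathbf p}
\newcommand{\bw}{\mathbf w}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Optimal exponents in the van der Corput lemma for self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the best exponent in the van der Corput lemma for a non-atomic self-similar measure $\mu$ and phases of type $k$. For every $\mu$ and all large $k$ it equals the Frostman exponent of $\mu$ divided by $k$. For every $k\geq2$, the best exponent valid for all measures of Frostman exponent at least $s\in[\frac12,1)$ is $\min\{\frac{2s-1}{4},\frac sk\}$. For $k=2$ and measures with independent base $b$ digits, such as the Cantor--Lebesgue measure, we give an exact formula for the best exponent, and hence for the Fourier dimension of a typical convex $C^2$ image.
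\end{abstract}

\section{Introduction}
\subsection{The exponent in the van der Corput lemma for fractal measures}
Write $e(x)=e^{2\pi ix}$. Our starting point is the classical estimate of van der Corput:

\begin{vdc}[{\cite[Chapter VIII, Proposition 2]{St}}]
If $k\geq2$ and $g$ is smooth and real valued with $|g^{(k)}|\geq1$ on an interval $J$, then $|\int_Je(\lambda g(x))\,dx|\leq c_k\lambda^{-1/k}$ for all $\lambda>0$.
\end{vdc}

The exponent $1/k$ is optimal. We ask what takes its place when Lebesgue measure is replaced by a self-similar measure.

Let $f_i(x)=r_ix+t_i$, with $0<|r_i|<1$, be finitely many maps of a compact interval $J$ into itself, without a common fixed point. Given a positive probability vector $(p_i)$, the \emph{self-similar measure} $\mu$ is the probability measure with $\mu=\sum_ip_i\,f_i\mu$. It is non-atomic, and we denote its support by $K$. No separation is assumed. Put $\hm(\xi)=\int e(\xi x)\,d\mu(x)$ and
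\[
I_g(\lambda)=\int e(\lambda g)\,d\mu,\qquad \sigma(\mu,g)=\sup\{\sigma:\ I_g(\lambda)=O(\lambda^{-\sigma})\text{ as }\lambda\to\infty\}.
\]
Thus $2\sigma(\mu,g)$ is the Fourier dimension of $g\mu$. For $k\geq2$ let $\mathcal G_k$ be the set of $g\in C^k(J)$ with $\max_{2\leq j\leq k}|g^{(j)}|>0$ throughout $J$. Let $\mathcal G_\Lip\supset\mathcal G_2$ be the set of $g\in C^1(J)$ such that $g'$ is bi-Lipschitz. The optimal exponents for these classes are
\[
\sigma_k(\mu)=\inf_{g\in\mathcal G_k}\sigma(\mu,g),\qquad \sigma_\Lip(\mu)=\inf_{g\in\mathcal G_\Lip}\sigma(\mu,g).
\]
The van der Corput lemma of Algom, Chang, Wu and Wu \cite[Theorem 1.1]{ACWW} says that $\sigma_k(\mu)>0$.

Our bounds involve two families of dimensions. Let $\mathcal D_\delta$ be the partition of $\R$ into intervals $[j\delta,(j+1)\delta)$. For $1\leq q<\infty$ with conjugate exponent $q'$, the $L^{q'}$ dimension of $\mu$ is
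\[
D_{q'}=\liminf_{\delta\to0}\frac{q\log\|(\mu(I))_{I\in\mathcal D_\delta}\|_{q'}}{\log\delta}.
\]
So $D_2$ is the correlation dimension and $D_\infty$ is the Frostman exponent. One has $1\geq D_{q'}\geq D_\infty>0$, the last inequality by \cite[Proposition 2.2]{FL}. The Fourier $\ell^q$ dimension $\kappa_q$ is the supremum of those $\kappa$ for which $\int_{-R}^R|\hm|^q=O(R^{1-\kappa})$ as $R\to\infty$. We define $\kappa_q^*\leq\kappa_q$ in the same way using $\sup_a\int_{a-R}^{a+R}|\hm|^q$, and set
\[
\tau(\mu)=\sup_{1\leq q<\infty}\frac{D_{q'}+\kappa_q-1}{2q},\qquad
\tau^*(\mu)=\sup_{1\leq q<\infty}\frac{D_{q'}+\kappa^*_q-1}{2q}.
\]

\begin{theorem}\label{A}
Let $\mu$ be a non-atomic self-similar measure. Then $\tau^*(\mu)>0$,
\begin{equation}\label{A1}
\sigma_2(\mu)\geq\sigma_\Lip(\mu)\geq\tau(\mu)\geq\tau^*(\mu)\geq\frac{2D_2-1}{4},
\end{equation}
and for every $k\geq2$,
\begin{equation}\label{A2}
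\min\Big\{\tau^*(\mu),\frac{D_\infty}{k}\Big\}\leq\sigma_k(\mu)\leq\frac{D_\infty}{k}.
\end{equation}
In particular, $\sigma_k(\mu)=D_\infty/k$ whenever $k\geq D_\infty/\tau^*(\mu)$.
\end{theorem}

For Lebesgue measure $\tau^*=1/2$, and we recover the exponent $1/k$ for all $k\geq2$.

Polynomial decay for nonlinear images goes back to Kaufman \cite{Ka}. Mosquera and Shmerkin \cite{MS} gave explicit exponents in the homogeneous case. The general case is due to \cite{ACWW} and, independently, to Baker and Banaji \cite{BB}; see \cite{BY2} for higher dimensions. The best explicit exponents known to us are those of Banaji and Yu \cite[Theorem 1.1]{BY}. With $A$ the Assouad dimension of $K$, they bound $\sigma_2(\mu)$ from below by
\[
\frac{2D_2-1}{3+2A}\qquad\text{and}\qquad\frac{D_\infty+\kappa_1-1}{1+2A+\kappa_1-D_\infty}
\]
when the numerators are positive. They also treat other $\ell^q$ dimensions, and obtain small further gains from fractal uncertainty principles. The cases $q=2$ and $q=1$ of \eqref{A1} replace the two denominators by the strictly smaller numbers $4$ and $2$. For example, for measures with one missing digit in a large base, their exponent $\frac13-o(1)$ becomes $\frac12-o(1)$, because $\kappa_1\to1$ \cite{CVY}. The next two theorems show that these new bounds are optimal.

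\subsection{The optimal exponent in terms of dimension}
A \emph{digit measure} in base $b\geq2$ is the law of $\sum_{j\geq1}d_jb^{-j}$, where the $d_j\in\{0,\dots,b-1\}$ are independent with a common non-degenerate distribution $(p_d)$. For these measures we take $J=[0,1]$.

\begin{theorem}\label{B}
For every $0<s<1$ and $k\geq2$,
\[
\inf\{\sigma_k(\mu):\ \mu\text{ self-similar},\ D_\infty(\mu)\geq s\}=\min\Big\{\frac{\max(2s-1,0)}{4},\ \frac sk\Big\}.
\]
Moreover, for every $\epsilon>0$ there is a digit measure $\mu$, with equal weights on its digit set and with dimension in $[s,s+\epsilon]$, such that $\sigma(\mu,x+x^2)\leq\frac14\max(2s-1,0)+\epsilon$.
\end{theorem}

So the threshold $1/2$ in \cite{BY} is necessary for a bound depending only on dimension, even for one fixed quadratic diffeomorphism. Also, as $s\to1$ the best such bound for $k=2$ tends to $1/4$, half of the exponent for Lebesgue measure.

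\subsection{The optimal exponent of a digit measure}
Define
\[
Q(R)=\sup_{a\in\R}\int|\hm(Rx+a)|\,d\mu(x),\qquad\rho(\mu)=\liminf_{R\to\infty}\frac{-\log Q(R)}{2\log R}.
\]

\begin{theorem}\label{C}
For every digit measure $\mu$,
\[
\sigma_\Lip(\mu)=\tau(\mu)=\tau^*(\mu)\qquad\text{and}\qquad\sigma_2(\mu)=\rho(\mu).
\]
If $\mu$ is not Lebesgue measure, then $g\mu$ has Fourier dimension exactly $2\rho(\mu)$ for all $g$ in a residual subset of $\mathcal G_2$, in the $C^2$ topology.
\end{theorem}

\begin{corollary}\label{Cantor}
For the Cantor--Lebesgue measure $\mu$ on the middle-thirds set,
\[
0.069<\sigma_\Lip(\mu)\leq\sigma_2(\mu)<0.131,\qquad\text{and}\qquad\sigma_k(\mu)=\frac{\log2}{k\log3}\quad\text{for all }k\geq10.
\]
\end{corollary}

The earlier lower bounds for $\sigma_2$ were $0.016$ \cite{MS}, and $0.061\ldots$ plus an unspecified positive constant \cite{BY}. It is natural to hope that the formulas in Theorem \ref{C} hold for all self-similar measures. They do not:

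\begin{proposition}\label{D}
Let $\mu$ be defined by the maps $(x+d)/9$, $d\in\{-9,1,2,\dots,8\}$, with equal weights. Then $\sigma_\Lip(\mu)=\sigma_2(\mu)=\frac12$, whereas $\tau(\mu)<\frac12$ and $\rho(\mu)<\frac12$.
\end{proposition}

Some questions are left open. We do not know whether the formulas hold for all strongly separated measures, and we do not determine $\sigma_k(\mu)$ when $3\leq k<D_\infty/\tau^*(\mu)$. The extremal phases in Theorem \ref{C} are not shown to be smooth, so for a specific phase such as $x+x^2$ that theorem gives only a lower bound on $\sigma(\mu,g)$.

\subsection{Main technical theorem: a local estimate}
As in the classical lemma, the following estimate is uniform in the linear part of the phase. This is what allows us to sum it over the regions where $g''$ is small.

\begin{theorem}\label{T}
Let $\mu$ be a non-atomic self-similar measure on $J=[0,1]$, and let $\sigma<\tau^*(\mu)$, $\epsilon>0$, $\Lambda\geq1$. Let $U\subset J$ be an interval of length at most $\ell\leq1$, and suppose that
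\[
\eta|x-y|\leq|g'(x)-g'(y)|\leq\Lambda\eta|x-y|\qquad(x,y\in U).
\]
If $r:=(\lambda\eta)^{-1/2}\leq\ell$, then
\[
\Big|\int_Ue(\lambda g)\,d\mu\Big|\leq C(\mu,\sigma,\epsilon,\Lambda)\,r^{-\epsilon}\big(r^{D_\infty}+\ell^{D_\infty}(\lambda\eta\ell^2)^{-\sigma}\big).
\]
\end{theorem}

\subsection{Outline of method}
Following \cite{Ka,ACWW}, we cut $\mu$ into small copies of itself and compare $g$ with its tangent on each. Following \cite{BY}, we estimate the resulting average of $|\hm|$ by H\"older's inequality. In those papers the quadratic remainder is an error term, so the pieces have to be much shorter than $\lambda^{-1/2}$. We keep it as a smooth amplitude and cut at exactly this scale. With $R=\lambda^{1/2}$, the outcome is roughly
\begin{equation}\label{heur}
|I_g(\lambda)|\lesssim\int|\hm(Rg'(x))|\,d\mu(x).
\end{equation}

Most of the work is to show that nothing has been lost. For digit measures, a $C^2$-small perturbation of $g$ removes the cancellation between the pieces, so \eqref{heur} can be reversed. It remains to make $g'$ send heavy intervals to frequencies where $|\hm|$ is large. We do this on a long block of digits and then repeat the block. If $g'$ need only be bi-Lipschitz, any increasing assignment on the block is allowed, and a tensor power argument shows that H\"older's inequality is sharp. If $g''$ is continuous, the assignment must be almost affine, which leads to $\rho(\mu)$.

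In Theorem \ref{B} the phase is fixed and cannot be perturbed. There we express $I_g(b^{2n})$ through the $n$-th power of a complex transfer operator, and choose digits for which this operator is close to having rank one.

\section{Preliminaries}
All the exponents above are invariant under affine changes of variable, so we assume $J=[0,1]$, except in Section \ref{sD}. We write $X\lesssim Y$ for $X=O(Y)$.

\subsection{Cut-sets}
For a word $\omega$, let $f_\omega(x)=r_\omega x+t_\omega$ be the corresponding composition and $p_\omega$ the product of the weights. For $0<r\leq1$ let $\mathcal W_r$ consist of the words with $|r_\omega|\leq r$ that have no proper prefix with this property. Then $\mu=\sum_{\omega\in\mathcal W_r}p_\omega f_\omega\mu$, and $|r_\omega|\asymp r$ on $\mathcal W_r$. These words have length $O(1+\log(1/r))$ and multiplication is commutative, so $r_\omega$ takes $O_\epsilon(r^{-\epsilon})$ values on $\mathcal W_r$. The words with $f_\omega(J)$ inside a given interval $U$ have total weight at most $\mu(U)$.

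\begin{lemma}\label{local}
If $0<r\leq\ell\leq1$ and $U$ is an interval of length at most $\ell$, then
\[
\big\|(\mu(3I))_{I\in\mathcal D_r,\,I\cap U\neq\emptyset}\big\|_{q'}\lesssim_{q,\epsilon}r^{-\epsilon}\,\ell^{D_\infty}(r/\ell)^{D_{q'}/q}.
\]
\end{lemma}
\begin{proof}
Decompose $\mu$ along $\mathcal W_\ell$. The words that contribute have $f_\omega(J)$ inside one interval of length $7\ell$, so their total weight is $O(\ell^{D_\infty-\epsilon/2})$. For each of them the intervals $f_\omega^{-1}(3I)$ have length comparable to $r/\ell$ and bounded overlap. Hence $\|(f_\omega\mu(3I))_I\|_{q'}\lesssim(r/\ell)^{D_{q'}/q-\epsilon/2}$. Now apply Minkowski's inequality.
\end{proof}

\subsection{Averages of the Fourier transform}
Tsujii's theorem \cite{Ts} states that for every $\epsilon>0$ there is $c>0$ such that, for all large $R$, the set $\{|\xi|\leq R:|\hm(\xi)|\geq R^{-c}\}$ has Lebesgue measure at most $R^\epsilon$.

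\begin{lemma}\label{pos}
We have $\tau^*(\mu)>0$ and $\tau^*(\mu)\geq(2D_2-1)/4$.
\end{lemma}
\begin{proof}
Let $q$ be even, $\nu=\mu^{*q/2}$ and $F(\xi)=\max(1-|\xi|/2,0)$. Since $\widehat F\geq0$, the integral
\[
\int|\hm(\xi)|^qF\Big(\frac{\xi-a}{R}\Big)d\xi=R\iint\widehat F(R(x-y))\,e(a(x-y))\,d\nu(x)\,d\nu(y)
\]
is largest at $a=0$. So $\kappa_q^*=\kappa_q$ for even $q$. Tsujii's theorem gives $\kappa_q\geq1-\epsilon$ for $q\geq1/c$, and taking $\epsilon<D_\infty$ proves the first claim. The second follows from the standard identity $\kappa_2=D_2$ (see \cite[Section 2]{BY}).
\end{proof}

We will use the majorant
\[
\cM(\xi)=\int_\R|\hm(\xi+t)|\,\frac{dt}{1+t^2}.
\]
It satisfies $\cM(\xi+t)\lesssim_C\cM(\xi)$ for $|t|\leq C$. Let $\chi\in C^{1,1}[0,1]$. It has an extension of comparable norm supported in $[-1,2]$, whose Fourier transform is $O(\|\chi\|_{C^{1,1}}(1+t^2)^{-1})$. By Fourier inversion,
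\begin{equation}\label{amp}
\Big|\int\chi(x)e(\xi x)\,d\mu(x)\Big|\lesssim\|\chi\|_{C^{1,1}}\,\cM(\xi).
\end{equation}
In particular $|\hm|\lesssim\cM$.

\section{Proof of Theorems \ref{T} and \ref{A}}\label{sA}
\subsection{Proof of Theorem \ref{T}}
Fix $q$ with $(D_{q'}+\kappa_q^*-1)/2q>\sigma$, and put $R=\ell/r$, so that $R^2=\lambda\eta\ell^2$.

\step{Step 1: Linearization.}
The words in $\mathcal W_r$ for which $f_\omega(J)$ meets both $U$ and its complement have total weight $O(r^{D_\infty-\epsilon})$. If $f_\omega(J)\subset U$, consider
\[
x\mapsto\lambda\big(g(f_\omega(x))-g(t_\omega)-g'(t_\omega)r_\omega x\big).
\]
This function and its derivative vanish at $0$, and the derivative has Lipschitz constant at most $\lambda\Lambda\eta r^2=\Lambda$. Its composition with $e(\cdot)$ is therefore bounded in $C^{1,1}$, and \eqref{amp} gives
\begin{equation}\label{lin}
\Big|\int_Ue(\lambda g)\,d\mu\Big|\lesssim r^{D_\infty-\epsilon}+\sum_{\omega\in\mathcal W_r,\ f_\omega(J)\subset U}p_\omega\,\cM(\lambda r_\omega g'(t_\omega)).
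\end{equation}
The first term is absent when $U=J$.

\step{Step 2: Separation of the frequencies.}
Fix one value $r_*$ of $r_\omega$. For each $I\in\mathcal D_r$ meeting $U$, choose $x_I\in I\cap U$ and put $\xi_I=\lambda r_*g'(x_I)$. If $t_\omega\in I$, then $f_\omega(J)\subset3I$ and $|\lambda r_*g'(t_\omega)-\xi_I|\leq\Lambda$. So the words with $r_\omega=r_*$ contribute $O(\sum_I\mu(3I)\cM(\xi_I))$ to \eqref{lin}.

Since $|\xi_I-\xi_{I'}|\asymp|x_I-x_{I'}|/r$, every unit interval contains $O(1)$ of the points $\xi_I$, and they all lie in an interval of length $O(R)$. Thus, for some interval $W$ of length $O(R)$, Jensen's inequality gives
\begin{equation}\label{freq}
\sum_I\cM(\xi_I)^q\lesssim\int_W\cM^q\lesssim\int_\R\Big(\int_{W+t}|\hm|^q\Big)\frac{dt}{1+t^2}\lesssim R^{1-\kappa_q^*+\epsilon}.
\end{equation}

\step{Step 3: Conclusion.}
By H\"older's inequality, Lemma \ref{local} and \eqref{freq},
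\[
\sum_I\mu(3I)\cM(\xi_I)\lesssim r^{-2\epsilon}\ell^{D_\infty}R^{-(D_{q'}+\kappa_q^*-1)/q}\leq r^{-2\epsilon}\ell^{D_\infty}R^{-2\sigma}.
\]
Sum over the $O(r^{-\epsilon})$ values of $r_*$ and rename $\epsilon$. \qed

\subsection{Proof of Theorem \ref{A}}
\step{Step 1: Non-degenerate phases.}
Let $g\in\mathcal G_\Lip$, and run the last proof with $U=J$ and $\ell=1$. As $g'$ is bounded, $W$ lies in $[-CR,CR]$ with $C=C(g)$. In \eqref{freq}, the range $|t|\leq R$ contributes $O(R^{1-\kappa_q+\epsilon})$, and the range $|t|>R$ contributes $O(1)$. So $\kappa_q$ may replace $\kappa_q^*$, and $\sigma(\mu,g)\geq\tau(\mu)$. Together with Lemma \ref{pos}, this proves \eqref{A1}.

\step{Step 2: Degenerate phases.}
Let $g\in\mathcal G_k$ and $0<\sigma<\min\{\tau^*(\mu),D_\infty/k\}$. Divide $J$ into finitely many intervals, on each of which some $|g^{(j)}|$ with $2\leq j\leq k$ is bounded below. Where $j=2$, Theorem \ref{T} with $\ell=1$ gives $O(\lambda^{\epsilon-\sigma})$.

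Consider an interval with $j\geq3$. On it $g''$ takes each value at most $j-2$ times, by Rolle's theorem. A subinterval on which $|g''|\leq2\eta$ has length $O(\eta^{1/(j-2)})$, as one sees by taking a finite difference of order $j-2$. Hence, for bounded $\eta$, each of the sets $\{|g''|<\eta\}$ and $\{\eta\leq|g''|<2\eta\}$ is a union of $O(1)$ intervals of length at most $\ell=\min\{1,\eta^{1/(k-2)}\}$.

Put $\eta_0=\lambda^{-(k-2)/k}$. The set $\{|g''|<\eta_0\}$ has measure $O(\lambda^{\epsilon-D_\infty/k})$. For each of the $O(\log\lambda)$ values $\eta=2^i\eta_0\leq\|g''\|_\infty$, $i\geq0$, we have $\lambda\eta\ell^2\geq\lambda\ell^k\geq1$ and $\lambda^{-1/2}\lesssim r\leq\lambda^{-1/k}$. By Theorem \ref{T} with $\Lambda=2$, the set $\{\eta\leq|g''|<2\eta\}$ contributes
\[
\lesssim\lambda^\epsilon\big(\lambda^{-D_\infty/k}+\lambda^{-\sigma}\ell^{D_\infty-k\sigma}\big)\lesssim\lambda^{\epsilon-\sigma}.
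\]
This proves the first inequality in \eqref{A2}.

\step{Step 3: Sharpness of $D_\infty/k$.}
Let $O_n$ be the set of $x\in K$ such that $\mu(B(x,t))>t^{D_\infty+1/n}$ for some $t<1/n$, balls being open. It is open in $K$. By the definition of $D_\infty$ there are $y_i\in K$ and $t_i\to0$ with $\mu(B(y_i,t_i))\geq t_i^{D_\infty+1/(2n)}$. For any word $\omega$ we have $\mu(B(f_\omega(y_i),|r_\omega|t_i))\geq p_\omega\mu(B(y_i,t_i))$, so $f_\omega(y_i)\in O_n$ for large $i$. Hence $O_n$ is dense in $K$, and by Baire's theorem there is $x_0\in\bigcap_nO_n$.

Take $g(x)=(x-x_0)^k$. If $I_g(\lambda)=O(\lambda^{-\sigma})$ with $0<\sigma<1$, then integration against a Fej\'er kernel gives
\[
\mu(B(x_0,t))\leq g\mu([-t^k,t^k])\lesssim t^k\int_0^{t^{-k}}|I_g(\lambda)|\,d\lambda\lesssim t^{k\sigma}.
\]
Therefore $k\sigma\leq D_\infty$. \qed

\section{Proof of Theorem \ref{B}}
It is enough to prove the second assertion. Indeed, $x+x^2\in\mathcal G_k$ for every $k$, and $D_\infty$ equals the dimension for digit measures with equal weights. The formula then follows from Theorem \ref{A} and $D_2\geq D_\infty$.

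Choose $s'\in(s,\min\{s+\epsilon,1\})$ with $s'\neq1/2$. Let $N$ be large, $b=2N$ and $H=\lfloor N^{s'}\rfloor$. For functions on $\{0,\dots,H-1\}$ put
\[
T(f_1,f_2)=\sum_{a,c}f_1(a)f_2(c)e(ac/N),\qquad\beta=\min\{H\sqrt N,H^2\}.
\]
Plancherel's identity on $\Z/N\Z$ gives $|T(f_1,f_2)|\leq\sqrt N\|f_1\|_2\|f_2\|_2$. With the trivial bound, this yields
\begin{equation}\label{bil}
|T(f_1,f_2)|\leq\beta\|f_1\|_\infty\|f_2\|_\infty.
\end{equation}
We look for a digit set that saturates \eqref{bil}. Related extremal examples for the fractal uncertainty principle appear in \cite{DJ,Kan}.

\step{Step 1: Choice of the digits.}
We claim that there is $E\subset\{0,\dots,H-1\}$ with
\begin{equation}\label{digits}
|T(1_E,1_E)|\geq\beta/64\qquad\text{and}\qquad\#E\geq H/64.
\end{equation}
If $s'<1/2$, take all $H$ digits; then $ac/N\to0$ uniformly. Suppose $s'>1/2$, and let $f(a)=e(-a^2/2N)$. Then
\[
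T(f,f)=\sum_{a,c}e\Big(-\frac{(a-c)^2}{2N}\Big)=\sum_{j=0}^{H-1}\sum_{|i|\leq j}e\Big(-\frac{i^2}{2N}\Big).
\]
An exponential sum whose phase has monotone derivative of modulus at most $1/2$ differs from the corresponding integral by $O(1)$ \cite[Lemma 4.8]{Ti}. So the inner sum is the Fresnel integral $e(-1/8)\sqrt N$, up to $O(N/(j+1))$. Thus $|T(f,f)|=H\sqrt N+O(N\log N)\geq\beta/2$.

Now $f$ is a combination, with coefficients $\pm1,\pm i$, of four functions with values in $[0,1]$, and each of these is an average of indicator functions. Hence $|T(1_S,1_{S'})|\geq\beta/32$ for some sets $S,S'$. Writing $T[X]=T(1_X,1_X)$, symmetry gives
\[
2T(1_S,1_{S'})=T[S\cup S']+T[S\cap S']-T[S\setminus S']-T[S'\setminus S].
\]
One of these four sets satisfies the first inequality in \eqref{digits}. The second follows from $|T[E]|\leq\sqrt N\,\#E$.

Let $\mu$ be the base $b$ digit measure with equal weights on $E$. Its dimension tends to $s'$ as $N\to\infty$. Put $\theta=T[E]/(\#E)^2$.

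\step{Step 2: A transfer operator.}
Let $z$ have law $\mu$, and let $m$ be an independent integer with $n$ independent base $b$ digits, uniform on $E$. Then $x=(m+z)/b^n$ has law $\mu$, and
\[
b^{2n}(x+x^2)\equiv b^nz+2mz+z^2\pmod1.
\]
Define $A_n(F)=\mathbb E[e(b^nz+2mz)F(z)]$. For $n\geq1$ write $z=(c+z')/b$ and $m=a+bm'$ with $a,c\in E$. Then
\[
b^nz+2mz\equiv b^{n-1}z'+2m'z'+a(c+z')/N\pmod1.
\]
Hence $A_n(F)=A_{n-1}(\mathcal LF)$, where
\[
\mathcal LF(z)=\frac1{(\#E)^2}\sum_{a,c\in E}e(ac/N)\,e(az/N)\,F\Big(\frac{c+z}{b}\Big).
\]
With $g(x)=x+x^2$ and $F_0(z)=e(z^2)$, we obtain $I_g(b^{2n})=\int e(z)\,\mathcal L^nF_0(z)\,d\mu(z)$.

\step{Step 3: An invariant cone.}
Let $\mathcal C$ be the set of entire functions with $\sup_{|z|\leq1}|F(z)|\leq e^{2\pi}|F(0)|$. It contains $F_0$. For $F\in\mathcal C$, $|z|\leq1$ and $a,c\in E$, we have $e(az/N)=1+O(H/N)$. By the Schwarz lemma, also $F((c+z)/b)=F(0)(1+O(H/N))$. So \eqref{bil} and \eqref{digits} give
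\[
\mathcal LF(z)=\theta F(0)\big(1+O(H/N)\big)\qquad(|z|\leq1),
\]
with an absolute implied constant. For large $N$, it follows that $\mathcal L$ preserves $\mathcal C$ and that $|\mathcal LF(0)|\geq|\theta F(0)|/2$. Since $e(z)=1+O(H/N)$ on $K$, we conclude that $|I_g(b^{2n})|\geq(|\theta|/2)^n$ for all $n\geq1$. Finally $|\theta|\geq\frac1{64}\min\{\sqrt N/H,1\}$, so
\[
\sigma(\mu,g)\leq\frac{\log(2/|\theta|)}{2\log b}\leq\frac{\max(2s'-1,0)}{4}+o(1)\qquad(N\to\infty).
\]
This proves the theorem. \qed

\section{Proof of Theorem \ref{C}}
Let $\mu$ be a digit measure. We identify $\Omega_n=\{0,\dots,b^n-1\}$ with the words of $n$ digits, and write $\bp_n(w)$ for the product of the weights of the digits of $w$. Then $\|\bp_n\|_{q'}=b^{-nD_{q'}/q}$. Put $\phi(x)=\sum_dp_de(dx)$ and
\[
P_n(\xi)=\prod_{j=1}^n\phi(\xi/b^j)=\sum_{w\in\Omega_n}\bp_n(w)e(\xi w/b^n).
\]
The function $P_n$ has period $b^n$, and
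\begin{equation}\label{prod}
\hm(\xi)=P_n(\xi)\,\hm(\xi/b^n),\qquad|\hm|\leq|P_n|\leq1.
\end{equation}
For $|t|\leq1/2$ the real part of $e(-t/2)\hm(t)$ is positive, as $\mu$ is non-atomic and supported on $[0,1]$. So there is $c_\mu>0$ with $|\hm|\geq c_\mu$ on a neighbourhood of $[-1/2,1/2]$.

\subsection{Decay for $C^2$ phases}
\begin{proposition}\label{upper}
$\sigma_2(\mu)\geq\rho(\mu)$.
\end{proposition}
\begin{proof}
Let $g\in\mathcal G_2$, where we may assume $g''>0$, and let $\sigma<\rho(\mu)$. Choose $n$ with $b^{2n}\leq\lambda<b^{2n+2}$. Apply the linearization \eqref{lin} with the words of length $n$. Since $\cM$ is a weighted average of translates of $|\hm|$,
\begin{equation}\label{sumP}
|I_g(\lambda)|\lesssim\sup_h\sum_{w\in\Omega_n}\bp_n(w)\,|P_n(b^nh(w/b^n))|,
\end{equation}
where $h$ ranges over the functions $\lambda b^{-2n}g'+\text{constant}$. The derivatives $h'$ take values in a fixed interval $[u_0,u_1]\subset(0,\infty)$ and have a common modulus of continuity.

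Fix a large $m$. We have $|P_n(b^ny)|\leq\prod_{0\leq i<\lfloor n/m\rfloor}|P_m(b^{(i+1)m}y)|$. For $x=w/b^n$, let $x_i$ be the truncation of $x$ to $im$ digits, and let $w_i\in\Omega_m$ be the next $m$ digits. There is $i_0=i_0(g,m)$ such that $h'$ oscillates by at most $b^{-m}$ on intervals of length $b^{-i_0m}$. For $i\geq i_0$ the mean value theorem gives
\[
\big|b^{(i+1)m}h(x)-b^{(i+1)m}h(x_i)-h'(x_i)w_i\big|\leq u_1+1.
\]
Discard the factors with $i<i_0$, and sum over the blocks $w_i$ from the last to the first. This bounds \eqref{sumP} by $E_m^{\lfloor n/m\rfloor-i_0}$, where
\[
E_m=\sup_{|a|\leq b^m,\ u\in[u_0,u_1]}\ \sum_{w\in\Omega_m}\bp_m(w)\sup_{|t|\leq u_1+1}|P_m(a+uw+t)|.
\]
By periodicity and \eqref{prod}, $|P_m(\xi)|\leq c_\mu^{-1}|\hm(\xi-lb^m)|$, with $l$ an integer nearest to $\xi/b^m$. Only $O_g(1)$ values of $l$ occur in $E_m$. Since $|\hm|\lesssim\cM$ and $\cM$ varies slowly,
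\[
E_m\lesssim\sup_{a\in\R,\ u\in[u_0,u_1]}\int\cM(a+ub^mx)\,d\mu(x)\lesssim\sup_{u\in[u_0,u_1]}Q(ub^m)\lesssim b^{-2\sigma m},
\]
with constants independent of $m$. Hence $\sigma(\mu,g)\geq\sigma-O(1/m)$, and we let $m\to\infty$.
\end{proof}

For Lebesgue measure $\kappa_1^*=1$ and $Q(R)\lesssim R^{-1}\log R$. By Theorem \ref{A} and Proposition \ref{upper}, all the exponents in Theorem \ref{C} then equal $1/2$. \emph{For the rest of this section, $\mu$ is not Lebesgue measure.}

\subsection{Matching intervals with frequencies}
For a large integer $m$ put
\[
L=\lceil2\log_bm\rceil,\quad M=m+L,\quad\mathcal J_m=\Z\cap(-b^m/2,b^m/2],\quad v_m(\xi)=\inf_{|t|\leq m^{-2}}|\hm(\xi+t)|.
\]
The first lemma says that frequencies can be concatenated, provided $L$ digits are left between them.

\begin{lemma}\label{glue}
If $Z_0\in\Z$ and $j_1,\dots,j_N\in\mathcal J_m$, then
\[
v_m\Big(Z_0b^{NM}+\sum_{i=1}^Nj_ib^{(N-i)M}\Big)\geq v_m(Z_0)\prod_{i=1}^Nv_m(j_i).
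\]
\end{lemma}
\begin{proof}
By induction it suffices to take $N=1$. For $|t|\leq m^{-2}$,
\[
\hm(Z_0b^M+j_1+t)=P_M(j_1+t)\,\hm\big(Z_0+(j_1+t)b^{-M}\big).
\]
Now use $|P_M|\geq|\hm|$ and $|j_1+t|b^{-M}\leq b^{-L}\leq m^{-2}$.
\end{proof}

Identify $\mathcal J_m$ with $\Z/b^m\Z$, and regard $v_m$ and
\[
P_m^*(j)=\sup_{|t|\leq1}\big(|P_m(j+t)|+|P_m'(j+t)|\big)
\]
as functions on this group.

\begin{lemma}\label{sample}
Let $\|\cdot\|$ be a translation invariant seminorm on functions on $\Z/b^m\Z$ such that $|F|\leq|G|$ implies $\|F\|\leq\|G\|$. Then $\|P_m^*\|\leq Cm\|v_m\|$ for $m\geq m_0$, where $C$ and $m_0$ depend only on $\mu$.
\end{lemma}
\begin{proof}
Let $\Delta(t)=b^{-m}\sum_{w\in\Omega_m}e(tw/b^m)$. Orthogonality gives $P_m(j+t)=\sum_{a\in\mathcal J_m}P_m(j+a)\Delta(t-a)$. Summation by parts gives $|\Delta(t)|+|\Delta'(t)|\lesssim(1+\operatorname{dist}(t,b^m\Z))^{-1}$. Therefore $\|P_m^*\|\lesssim m\|P_m\|$. On $\mathcal J_m$, \eqref{prod} and the mean value theorem give $|P_m|\leq c_\mu^{-1}v_m+m^{-2}P_m^*$. Combine these two estimates, and absorb the term $O(m^{-1})\|P_m^*\|$.
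\end{proof}

A \emph{matching of depth $m$} is a strictly increasing map $j:S\to\mathcal J_m$, where $S\subset\Omega_m$. Its \emph{slopes} are the numbers $(j(w)-j(w'))/(w-w')$ with $w\neq w'$, and its \emph{value} is
\[
V=\sum_{w\in S}\bp_m(w)\,v_m(j(w)).
\]

\begin{lemma}\label{match}
\begin{enumerate}
\item If $\sigma>\tau^*(\mu)$, there are matchings of arbitrarily large depth $m$ with $V\geq b^{-2\sigma m}$.
\item If $\sigma>\rho(\mu)$ and $0<\delta<1/4$, there are matchings of arbitrarily large depth $m$ with $V\geq b^{-2\sigma m}$, whose slopes all lie in $[u-\delta,u+\delta]$ for some $u\in[1,b]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We begin with a submultiplicative bound, of the kind used for $q=1$ in \cite{CVY}. If $0\leq\xi<b^{Nm}$ and $\lfloor\xi\rfloor$ has digits $j_1,\dots,j_N$ in base $b^m$, then $|P_{Nm}(\xi)|\leq\prod_iP_m^*(j_i)$. By periodicity, the integral of $|\hm|^q$ over any interval of length $b^{Nm}$ is at most $\|P_m^*\|_q^{qN}$. Hence $\|P_m^*\|_q\geq b^{m(1-\kappa_q^*)/q}$. Also $\|P_m^*\|_\infty\geq1$. Lemma \ref{sample} now gives
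\[
\Gamma:=\min_{1\leq q\leq\infty}\|\bp_M\|_{q'}\|v_m\|_q\gtrsim m^{-1}b^{-L}b^{-2\tau^*(\mu)m}.
\]
Fix $m$ so large that $\Gamma>b^{-2\sigma M}$.

Let $\alpha$ and $\alpha'$ range over the probability vectors on the supports of $\bp_M$ and $v_m$ respectively. With $\mathrm H$ denoting Shannon entropy,
\[
\log\|v_m\|_q=\max_{\alpha'}\{\langle\alpha',\log v_m\rangle+\mathrm H(\alpha')/q\},
\]
and similarly for $\bp_M$. The sum of the two expressions in braces is concave in $(\alpha,\alpha')$ and affine in $1/q\in[0,1]$. By the minimax theorem,
\[
\log\Gamma=\max_{\alpha,\alpha'}\big\{\langle\alpha,\log\bp_M\rangle+\langle\alpha',\log v_m\rangle+\min(\mathrm H(\alpha),\mathrm H(\alpha'))\big\}.
\]
Take a maximizing pair. For large $N$, consider the words in $\Omega_M^N=\Omega_{NM}$ and in $\mathcal J_m^N$ whose letter frequencies are fixed approximations to $\alpha$ and $\alpha'$. By Stirling's formula we can select the same number $\exp(N\min(\mathrm H(\alpha),\mathrm H(\alpha'))-o(N))$ of words of each kind.

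Send each selected $(j_1,\dots,j_N)$ to $\sum_ij_ib^{(N-i)M}\in\mathcal J_{NM}$; this map is injective. Pair these integers with the selected elements of $\Omega_{NM}$ in increasing order. By Lemma \ref{glue} with $Z_0=0$, and since $v_{NM}\geq v_m$, this is a matching of depth $NM$ and value at least $\Gamma^Ne^{-o(N)}$. For large $N$ the value exceeds $b^{-2\sigma NM}$.

(2) Let $\rho(\mu)<\sigma'<\sigma$. There are arbitrarily large $R=ub^m$, with $u\in[1,b)$, such that $Q(R)\geq R^{-2\sigma'}$. Consider the seminorm
\[
\|F\|=\max_{a\in\Z}\sum_{w\in\Omega_m}\bp_m(w)\,|F(\lfloor uw\rfloor+a)|.
\]
For $x\in[w,w+1]/b^m$ we have $Rx=\lfloor uw\rfloor+O_b(1)$, so $Q(R)\lesssim\|P_m^*\|$. By Lemma \ref{sample}, $\|v_m\|\gtrsim m^{-1}b^{-2\sigma'm}$.

Take $a$ attaining the maximum in $\|v_m\|$, and let $j(w)=\lfloor uw\rfloor+a-l(w)b^m$ be the representative in $\mathcal J_m$. The integer $l(w)$ takes $O_b(1)$ values. Restrict $w$ to a set $S$ on which both $l(w)$ and $w\bmod\lceil1/\delta\rceil$ are constant. For a suitable $S$, this loses only a factor $O_{b,\delta}(1)$ in the sum. The slopes on $S$ are within $\delta$ of $u$, and $V\geq b^{-2\sigma m}$ once $m$ is large.
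\end{proof}

\subsection{From matchings to phases}
We need two more lemmas. The first lets us replace the indicator of a $b$-adic interval by a smooth function, even when neighbouring intervals carry mass.

\begin{lemma}\label{cut}
For every integer $A\geq2$ there is $\psi\in C_c^\infty(0,1)$ such that
\[
\int\psi(z)e(b^lZz)\,d\mu(z)=\hm(Z)+O(b^{-Al})\qquad\text{uniformly in integers }Z\text{ and }l\geq0.
\]
\end{lemma}
\begin{proof}
There is a real $\psi\in C_c^\infty(0,1)$ with $\int\psi\,d\mu=1$ and $\int\psi^{(i)}d\mu=0$ for $1\leq i<A$. Otherwise, as a distribution on $(0,1)$, $\mu$ would be a linear combination of its derivatives of positive order. It would then have a density $F$ that is a non-zero entire function. Self-similarity gives $F(z/b)=bp_0F(z)$, so $F$ is a monomial. But a non-zero polynomial is not a combination of its derivatives of positive order.

Put $\psi_l(z)=\sum_w\bp_l(w)\psi((w+z)/b^l)$. The integral in the statement equals $\int\psi_l(z)e(Zz)\,d\mu(z)$. Since $\int\psi_l^{(i)}d\mu=b^{-il}\int\psi^{(i)}d\mu$, each of $\psi_l-1,\psi_l',\dots,\psi_l^{(A-1)}$ has a zero in $[0,1]$. As $\psi_l^{(A)}=O(b^{-Al})$, repeated integration gives $\psi_l=1+O(b^{-Al})$.
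\end{proof}

\begin{lemma}\label{dense}
The set of $y\in\Z[1/b]$ such that $\hm(b^iy)\neq0$ for all $i\geq0$ is dense in $\R$.
\end{lemma}
\begin{proof}
Call $y\in\Z[1/b]/\Z$ \emph{good} if $\phi(b^iy)\neq0$ for all $i\geq0$. Since $\mu$ is not Lebesgue measure,
\[
\sum_{a\in\Omega_n}|P_n(a)|^2=\Big(b\sum_dp_d^2\Big)^n\to\infty.
\]
If $P_n(a)\neq0$ then $a/b^n$ is good, so there are infinitely many good points. The zeros of $\phi$ in $\Z[1/b]/\Z$ are finite in number and have finite forward orbits under multiplication by $b$. Choose a good point outside these orbits. All its iterated preimages are good, and they are dense. To finish, use \eqref{prod} and the fact that the zeros of $\hm$ are isolated.
\end{proof}

\begin{proposition}\label{pert}
Let $\sigma>0$, and let $j:S\to\mathcal J_m$ be a matching of depth $m\geq5$ with $V>b^{L-2\sigma M}$. Let $\Theta\subset(0,\infty)$ be a bounded open interval containing $(1\pm10m^{-2})\theta$ for every slope $\theta$. Let $u\in\Theta$ and $c>0$. Suppose that $g_0\in C^2[0,1]$ satisfies $g_0''=cu$ on a neighbourhood $O$ of a point $x_*\in K$.

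Then for every $\epsilon>0$ there are $g\in C^2[0,1]$ and $\lambda>1/\epsilon$ such that $|I_g(\lambda)|>\lambda^{-\sigma}$, $\|g-g_0\|_{C^1}<\epsilon$, and
\[
|g''-g_0''|<\epsilon\ \text{ off }O,\qquad\operatorname{dist}(g'',c\Theta)<\epsilon\ \text{ on }O.
\]
\end{proposition}
\begin{proof}
\step{Step 1: Choice of parameters.}
Choose $\gamma>0$ with $b^{-4\gamma-L}V>b^{-2\sigma M}$. Then choose $A$ with $A\gamma>2\sigma M$, and take $\psi$ from Lemma \ref{cut}. Take $y$ from Lemma \ref{dense} with $cy$ very close to $g_0'(x_*)$.

Let $n_0$ be large, and choose $w_0\in\Omega_{n_0}$ with $\bp_{n_0}(w_0)>0$ and $x_*\in U_0:=[w_0,w_0+1]/b^{n_0}\subset O$. Put $x_0=w_0/b^{n_0}$ and $Z_0=b^{n_0-L}y$. For large $n_0$ we have $Z_0\in\Z$ and $v_m(Z_0)>0$. Indeed, if $Z_1$ is a fixed integer of the form $b^{i_1}y$ with $i_1\geq0$, then $\hm(b^iZ_1+t)=P_i(t)\hm(Z_1+tb^{-i})$, which is bounded away from $0$ for $|t|\leq1/2$ and large $i$.

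All these choices are now fixed, and implied constants may depend on them. Let $N\to\infty$, and put
\[
l=\lceil\gamma N\rceil,\qquad n=n_0+NM+l,\qquad\lambda=b^{2n}/c.
\]

\step{Step 2: Prescribing the derivative.}
Let $d$ be a digit with $p_d\geq1/b$, and let $\bar d\in\Omega_L$ consist of $L$ copies of $d$. For $\bw=(w_1,\dots,w_N)\in S^N$ define
\[
X(\bw)=\sum_{i=1}^N(b^Lw_i+\bar d)\,b^{-iM}\in[0,1),\qquad Y(\bw)=\sum_{i=1}^Nb^Lj(w_i)\,b^{-iM}.
\]
If $\bw$ and $\bw'$ first differ at index $i$, then
\[
\frac{Y(\bw)-Y(\bw')}{X(\bw)-X(\bw')}=\frac{j(w_i)-j(w_i')+e_1}{w_i-w_i'+e_2},\qquad|e_1|,|e_2|\leq2b^{-L}\leq2m^{-2}.
\]
The two main terms are non-zero integers, so this quotient lies in $\Theta$. Interpolating between consecutive points, we find $h\in C^1[0,1]$ with $h(X(\bw))=Y(\bw)$, with $h'\in\Theta$ everywhere, and with $h'(0)=h'(1)=u$. Note that $\|h\|_\infty\leq1+\sup\Theta$.

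Define $g_1\in C^2[0,1]$ by $g_1(0)=g_0(0)$, $g_1''=g_0''$ off $U_0$, and
\[
g_1'(x)=c\big(y+b^{-n_0}h(b^{n_0}(x-x_0))\big)\qquad(x\in U_0).
\]
Then $g_1''\in c\Theta$ on $O$. If $cy$ was chosen close enough to $g_0'(x_*)$ and $n_0$ large enough, then $\|g_1-g_0\|_{C^1}<\epsilon/2$ for all $N$. At $x_\bw=x_0+b^{-n_0}X(\bw)$ we have
\begin{equation}\label{hit}
\lambda b^{-n}g_1'(x_\bw)=b^{l+L}Z(\bw),\qquad Z(\bw):=Z_0b^{NM}+\sum_{i=1}^Nj(w_i)b^{(N-i)M}.
\end{equation}

\step{Step 3: An amplitude that removes the cancellation.}
Let $W(\bw)\in\Omega_n$ be the word $w_0w_1\bar d\cdots w_N\bar d$ followed by $l$ copies of $d$. The intervals $U_\bw=[W(\bw),W(\bw)+1]/b^n$ have disjoint interiors, and each point of $U_\bw$ is within $b^{l-n}$ of $x_\bw$. On $U_\bw$ write $x=(W(\bw)+z)/b^n$ and
\[
\lambda g_1(x)=b^{l+L}Z(\bw)z+\vartheta_\bw(z).
\]
Then $\vartheta_\bw''=O(1)$, and $\vartheta_\bw'=O(b^l)$ by \eqref{hit}. Define $\chi(x)=\zeta_\bw b^{-3l}\psi(z)e(-\vartheta_\bw(z))$ on $U_\bw$, and $\chi=0$ elsewhere, where the $\zeta_\bw$ are unimodular constants. Then $\chi\in C^2$, and
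\begin{equation}\label{chi}
\|\chi\|_\infty\lesssim b^{-3l},\qquad\|\chi'\|_\infty\lesssim b^{n-2l},\qquad\|\chi''\|_\infty\lesssim b^{2n-l}.
\end{equation}
Choose the $\zeta_\bw$ so that all the intervals contribute with the same argument. By Lemma \ref{cut},
\[
\Big|\int\chi\,e(\lambda g_1)\,d\mu\Big|\geq b^{-3l}\sum_{\bw\in S^N}\bp_n(W(\bw))\,|\hm(Z(\bw))|-O(b^{-Al}).
\]
We have $\bp_n(W(\bw))\gtrsim b^{-LN-l}\prod_i\bp_m(w_i)$. By Lemma \ref{glue}, the main term is therefore $\gtrsim(b^{-4\gamma-L}V)^N$. Both the error term and $\lambda^{-\sigma}$ are $O(b^{-2\sigma MN})$. By the choice of $\gamma$, the integral exceeds $2\lambda^{-\sigma}$ in modulus for large $N$.

\step{Step 4: Absorbing the amplitude into the phase.}
One of the real and imaginary parts of $\chi$, say $\chi_1$, satisfies $|\int\chi_1e(\lambda g_1)\,d\mu|>\lambda^{-\sigma}$. For large $N$ we have $|\chi_1|\leq1/2$, and
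\[
\chi_1=\frac{e^{i\arcsin\chi_1}-e^{-i\arcsin\chi_1}}{2i}.
\]
So one of the two functions $g=g_1\pm(2\pi\lambda)^{-1}\arcsin\chi_1$ has $|I_g(\lambda)|>\lambda^{-\sigma}$. By \eqref{chi}, $\|g-g_1\|_{C^2}\lesssim b^{-l}\to0$. This proves the proposition.
\end{proof}

\subsection{Conclusion of the proof}
Let $\mathcal O_{\sigma,i}$ be the set of $g$ with $|I_g(\lambda)|>\lambda^{-\sigma}$ for some $\lambda>i$. It is open in the uniform topology, and $\sigma(\mu,g)\leq\sigma$ for all $g\in\bigcap_i\mathcal O_{\sigma,i}$. Since $L=O(\log m)$, applying Lemma \ref{match} with a slightly smaller $\sigma$ yields matchings with $V>b^{L-2\sigma M}$.

First let $\sigma>\tau^*(\mu)$, and fix such a matching from Lemma \ref{match}(1). Its slopes lie in $[b^{-m},b^m]$. Put $\Theta=(b^{-m}/2,2b^m)$, $\Lambda=3b^m$ and $u=c=1$. Let $\mathcal X\subset\mathcal G_\Lip$ consist of the $g\in C^1[0,1]$ for which all difference quotients of $g'$ lie in $[\Lambda^{-1},\Lambda]$. This is a closed subset of $C^1[0,1]$. The functions $g_0\in C^2$ with $\Lambda^{-1}<g_0''<\Lambda$, and with $g_0''=1$ near some point of $K$, are dense in it. By Proposition \ref{pert}, each $\mathcal O_{\sigma,i}\cap\mathcal X$ is dense in $\mathcal X$. Baire's theorem gives $\sigma_\Lip(\mu)\leq\sigma$. Together with \eqref{A1}, this shows that $\sigma_\Lip(\mu)=\tau(\mu)=\tau^*(\mu)$.

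Next let $\sigma>\rho(\mu)$. We claim that $\mathcal O_{\sigma,i}$ is dense in $\mathcal G_2$ in the $C^2$ topology. It suffices to approximate functions $g_0$ with $g_0''>0$, whose second derivative equals a constant $\eta$ near some point of $K$. Given $\delta$, take a matching of large depth from Lemma \ref{match}(2), and put $\Theta=(u-2\delta,u+2\delta)$ and $c=\eta/u$. Proposition \ref{pert} gives $g\in\mathcal O_{\sigma,i}$ with $\|g-g_0\|_{C^1}<\epsilon$ and $\|g''-g_0''\|_\infty\leq2\delta\eta+\epsilon$. This proves the claim.

Intersecting over $i$ and over a sequence $\sigma\downarrow\rho(\mu)$, we see that $\sigma(\mu,g)\leq\rho(\mu)$ on a residual subset of $\mathcal G_2$. Proposition \ref{upper} gives the reverse inequality. \qed

\section{Two examples}
\subsection{Proof of Corollary \ref{Cantor}}
Here $D_{q'}=s:=\log2/\log3$ for all $q$. Since $s/10<(2s-1)/4$, the statement about $\sigma_k$ follows from Theorem \ref{A}. For the other bounds we use
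\[
|\hm(3^nx/2)|=|\hm(x/2)|\prod_{l=0}^{n-1}|\cos(\pi3^lx)|.
\]
It implies $\int_{|\xi|\leq3^n/4}|\hm|^3\leq\int_{-1/2}^{1/2}\mathcal T^n1\,dx$, where
\[
\mathcal TF(x)=\sum_{i=-1}^1\cos^3\Big(\frac{\pi(x+i)}3\Big)F\Big(\frac{x+i}3\Big),\qquad|x|\leq\tfrac12.
\]
Take $F(x)=1-0.04\cos\pi x$, and write $y=\cos(\pi x/3)$ and $z=\cos\pi x=4y^3-3y\geq0$. Then $\mathcal TF=\frac32y-\frac14z-0.045$. Hence
\[
\mathcal TF-1.268F\leq1.5y-0.199z-1.313=2.097y-0.796y^3-1.313<0,
\]
because $2.097y-0.796y^3<1.311$ for $y\geq0$. So $1-\kappa_3\leq\log_31.268$, and
\[
\sigma_\Lip(\mu)\geq\tau(\mu)\geq\frac{\log(2/1.268)}{6\log3}>0.069.
\]

In the other direction, $\frac12(\cos\frac{\pi x}3+\cos\frac{\pi(1-x)}3)\geq\frac34$ on $[0,1]$. Integrating out one digit at a time gives $\int\prod_{l<n}|\cos(\pi3^lx)|\,d\mu(x)\geq(3/4)^n$. Thus $Q(3^n/2)\gtrsim(3/4)^n$. By Theorem \ref{C}, $\sigma_2(\mu)\leq\log(4/3)/(2\log3)<0.131$. \qed

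\subsection{Proof of Proposition \ref{D}}\label{sD}
Take $J=[-9/8,1]$. Let $\mu_0$ be Lebesgue measure on $[0,1]$, and let $\mu_n=9^{-n}\sum_{|\omega|=n}f_\omega\mu_0$, so that $\mu_n\to\mu$. The digits form a complete residue system modulo $9$. Hence $\mu_n$ is Lebesgue measure on a union of distinct intervals of $\mathcal D_{9^{-n}}$. With $G(x)=1+e(-9x)-e(-8x)$,
\[
\frac19\sum_de(dx)=\frac{1-e(9x)}{9(1-e(x))}\,G(x),\qquad\text{so}\qquad\widehat{\mu_n}(\xi)=\widehat{\mu_0}(\xi)\prod_{j=1}^nG(\xi/9^j).
\]

\step{Step 1: The values of $\tau$ and $\rho$.}
The polynomial $\zeta^9-\zeta+1$ has a real root less than $-1$. By Jensen's formula, $c:=\int_0^1\log_9|G|>0$. For $1\leq x\leq2$,
\[
|\hm(9^nx)|=\frac{|\sin(\pi9^nx)|}{\pi9^nx}\prod_{l=0}^{n-1}|G(9^lx)|\cdot\Big|\prod_{j\geq1}G(x/9^j)\Big|.
\]
The last product is a non-zero entire function, so the logarithm of its modulus is integrable on $[1,2]$. Jensen's inequality gives $\int_{9^n}^{2\cdot9^n}|\hm|\gtrsim9^{cn}$, and thus $\int_{-R}^R|\hm|\gtrsim R^c$. By H\"older's inequality $\kappa_q\leq q(1-c)$, so $\tau(\mu)\leq(1-c)/2$. Averaging over $|a|\leq3R$ gives $Q(R)\gtrsim R^{c-1}$, so $\rho(\mu)\leq(1-c)/2$ as well.

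\step{Step 2: The true decay.}
Let $\nu_n$ be Lebesgue measure on $[0,9^{-n-1}]$. The product formula gives
\[
\widehat{\mu_{n+1}}(\xi)-\widehat{\mu_n}(\xi)=\widehat{\nu_n}(\xi)\,(1-e(\xi))\,e(-\xi/9^n)\prod_{j=1}^nG(\xi/9^j).
\]
So $\mu_{n+1}-\mu_n$ has a density that equals $\pm1$ on certain intervals of $\mathcal D_{9^{-n-1}}$ and vanishes elsewhere. Their left endpoints have the form
\[
a_0-9^{-n}-\sum_{j=1}^na_j9^{-j},\qquad a_0\in\{0,1\},\quad a_j\in\{0,8,9\}\ \ (j\geq1).
\]
The partial sums up to $j=i$ lie in $9^{-i}\Z$, and each has at most $3^{n-i}$ continuations. Hence a ball of radius $t\geq9^{-n}$ meets $O((9^nt)^{1/2})$ of these intervals.

Let $g\in\mathcal G_\Lip$, and let $x_0$ minimize $|g'|$. Then $g'$ is monotone and $|g'(x)|\gtrsim|x-x_0|$. By the first derivative test, an interval at distance about $t\geq9^{-n}$ from $x_0$ contributes
\[
\lesssim\min\{9^{-n},(\lambda t)^{-1}\}\leq(9^n\lambda t)^{-1/2}
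\]
to $\int e(\lambda g)\,d(\mu_{n+1}-\mu_n)$. The integral of $e(\lambda g)$ over any subinterval of $J$ is $O(\lambda^{-1/2})$, which handles $\mu_0$ and the $O(1)$ intervals closer to $x_0$. Summing over dyadic $t$, and also using the trivial bound,
\[
\Big|\int e(\lambda g)\,d(\mu_{n+1}-\mu_n)\Big|\lesssim\min\{(n+1)\lambda^{-1/2},\,3^{-n}\}.
\]
Summing over $n$ gives $I_g(\lambda)=O(\lambda^{-1/2}\log^2\lambda)$. So $\sigma_\Lip(\mu)\geq1/2$, while $\sigma_2(\mu)\leq1/2$ by \eqref{A2}. \qed

\end{document}
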